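\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Comp}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\So}{{\mathcal S}_0}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The component of the compact composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a composition operator $C_\varphi$ on the Hardy space $H^2(\D)$
belongs to the connected component of the compact composition operators if
and only if $\varphi$ has no finite angular derivative and $C_\varphi$ is not
isolated. This component is path connected, and it is the norm closure of the
set of those $C_\varphi$ for which $\varphi$ has no finite angular derivative
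and $\log(1-|\varphi|)$ is integrable on the unit circle. The paths are
obtained by moving boundary values along hyperbolic geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disk, $\T$ its boundary, and $m$ normalized arc length
on $\T$. Each analytic self-map $\varphi$ of $\D$ is the symbol of a bounded
operator $C_\varphi f=f\circ\varphi$ on the Hardy space
$$H^2=\left\{f\mbox{ analytic in }\D:\ \|f\|^2\equiv
\sup_{0<r<1}\int_\T|f(r\zeta)|^2\,dm(\zeta)<\infty\right\}.$$
We write $\Comp$ for the set of all these operators, with the metric given by
the operator norm. Analytic functions are identified with their radial limits
on $\T$. A symbol is called \emph{non-extreme} if $\log(1-|\varphi|)$ is
integrable on $\T$, and \emph{extreme} otherwise; the extreme symbols are
those which are extreme points of the unit ball of $H^\infty$. The set of
symbols having a finite angular derivative at no point of $\T$ is denoted by
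$\So$.

General accounts of composition operators can be found in \cite{cmbook} and
\cite{Sbook}. The study of $\Comp$ as a topological space began with
E.~Berkson \cite{berk}, who proved that $C_\varphi$ is isolated whenever
$|\varphi|=1$ on a subset of $\T$ of positive measure. J.~H.~Shapiro and
C.~Sundberg \cite{ss} showed that only extreme symbols can induce isolated
operators, and that the compact composition operators all lie in one
component, which we call $\K$. They asked for a description of the
components, and suggested that these might be the classes modulo the compact
operators. P.~Bourdon \cite{bour} and J.~Moorhouse and C.~Toews \cite{mt}
disproved this in general. E.~Gallardo-Guti\'errez, M.~Gonz\'alez,
P.~Nieminen and E.~Saksman \cite{ggns} then disproved it for $\K$ itself, by
joining certain non-compact operators to a compact one. The symbols in their
construction are built from continuous singular measures, and take their
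values in a disk tangent to $\T$ at one point. Their paper leaves open the
problem of determining which non-compact operators belong to $\K$.

This is the problem we address. We prove that $C_\varphi\in\K$ if and only if
$\varphi\in\So$ and $C_\varphi$ is not an isolated point of $\Comp$, and that
$$\K=\mbox{the norm closure of }
\left\{C_\varphi:\ \varphi\in\So,\ \int_\T\log(1-|\varphi|)\,dm>-\infty\right\}.$$
Moreover $\K$ is path connected and locally path connected. We treat
non-extreme symbols first; for these the condition $\varphi\in\So$ is by
itself necessary and sufficient. Extreme symbols in $\So$ can go either way,
since an inner function in $\So$ induces an isolated operator, while some
extreme symbols induce compact ones \cite{ss}. We give an explicit condition
which rules out isolation and covers many extreme symbols, but we do not
obtain a test for isolation that applies to every symbol.

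The method resembles the geometric approach of K.~Heller, B.~MacCluer and R.~Weir
\cite{hmw}. They compare two linear-fractional symbols by a linear-fractional
change of coordinates, after which the symbols differ by a translation, and
then exploit the invariance of hyperbolic geometry. For arbitrary symbols
$\varphi$ and $\psi$ we make a separate change of coordinates for each
$\zeta\in\T$, sending $\varphi(\zeta)$ to $0$ and $\psi(\zeta)$ to $\infty$.
The hyperbolic geodesic between these points becomes a ray, along which we
move by dilations. Our test functions are linear-fractional as well, and so
invariance gives estimates which hold for all of them at once. We combine
this with the idea, taken from \cite{ggns}, of changing a symbol on an arc
which grows until it fills the circle, and with the idea, taken from
\cite{ss}, of perturbing a non-extreme symbol by multiples of an outer
function. The necessity of the condition $\varphi\in\So$ is known, and comes
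from the following theorem of MacCluer, in which $\|\cdot\|_e$ is the
essential norm.

\begin{thm}[\cite{mac}; see also \cite{ggns}, Theorem 3.1]\label{maccluer}
Let $\varphi$ and $\psi$ be analytic self-maps of $\D$, and let $\varphi$
have a finite angular derivative at $\zeta\in\T$. Then either $\psi$ has the
same radial limit and the same angular derivative as $\varphi$ at $\zeta$, or
$$\|C_\varphi-C_\psi\|_e^2\geq |\varphi'(\zeta)|^{-1}.$$
\end{thm}

Thus the operators whose symbols have a prescribed unimodular value and a
prescribed finite angular derivative at $\zeta$ form an open and closed
subset of $\Comp$. This subset does not contain the rank one operator $C_0$
induced by the constant $0$, so $C_\varphi\in\K$ implies $\varphi\in\So$.

We use the Julia--Carath\'eodory theorem in the following form (see
\cite{cmbook}, Section~2.3). A symbol $\varphi$ has a finite angular
derivative at $\zeta$ if and only if
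$$\liminf_{z\to\zeta}\frac{1-|\varphi(z)|}{1-|z|}<\infty,$$
and in that case $|\alpha-\varphi(r\zeta)|=O(1-r)$ for some $\alpha\in\T$.
For $w\in\D$ we write $\sigma_w(z)=(w-z)/(1-\overline wz)$, so that
$\rho(z,w)=|\sigma_w(z)|$ is the pseudohyperbolic distance. The norm of
$L^2(m)$ is $\|\cdot\|_2$, and $\one_E$ is the indicator function of $E$.

\section{Results for non-extreme symbols}

We will measure the distance between two symbols with the linear-fractional
maps
$$g_w(z)=\frac{\sqrt{1-|w|^2}\;z}{1-\overline wz},\qquad w\in\D.$$
These are unit vectors in $H^2$, and they tend weakly to $0$ as $|w|\to1$.
For $a,b\in\overline\D$ put
\begin{equation}\label{delta}
\delta_w(a,b)=|g_w(a)-g_w(b)|
=\frac{\sqrt{1-|w|^2}\,|a-b|}{|1-\overline wa|\,|1-\overline wb|},
\end{equation}
and define a metric on the set of symbols by
$$D(\varphi,\psi)=\sup_{w\in\D}\|(C_\varphi-C_\psi)g_w\|
=\sup_{w\in\D}\|\delta_w(\varphi,\psi)\|_2.$$

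\begin{thm}\label{nonextreme}
Let $\varphi$ be a non-extreme symbol. Then $C_\varphi\in\K$ if and only if
$\varphi\in\So$, and in that case $C_\varphi$ can be joined to $C_0$ by a
path in $\Comp$.
\end{thm}

We will deduce this from a construction of paths between two non-extreme
symbols. The bound on the size of the path will be essential in Section~3.

\begin{thm}\label{paths}
Let $\varphi$ and $\psi$ be non-extreme symbols such that
\begin{equation}\label{smallarcs}
\lim_{m(J)\to0}\ \sup_{w\in\D}\int_J\delta_w(\varphi,\psi)^2\,dm=0,
\end{equation}
where $J$ runs over the arcs of $\T$. Then there is a path in $\Comp$ from
$C_\varphi$ to $C_\psi$ which stays within distance
$c_1\|C_\varphi-C_\psi\|$ of $C_\varphi$, where $c_1$ is an absolute
constant.
\end{thm}

Three preliminary results are needed. The first says that $D$ is equivalent
to the operator norm distance. The fact that reproducing kernels control the
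compactness and the essential norm of $C_\varphi-C_\psi$ is due to
B.~R.~Choe, K.~Choi, H.~Koo and I.~Park \cite{cckp}. We include a direct
proof of the version used here.

\begin{prop}\label{rkt}
There is an absolute constant $c_0$ such that for all symbols $\varphi$ and
$\psi$,
$$D(\varphi,\psi)\leq\|C_\varphi-C_\psi\|\leq c_0D(\varphi,\psi).$$
\end{prop}

\begin{proof}
Only the second inequality needs proof. Write $T=C_\varphi-C_\psi$ and
$D=D(\varphi,\psi)$, and let $d\mu=(1-|z|^2)\,dA$, where $dA$ is normalized
area measure. Comparison of Taylor coefficients gives
\begin{equation}\label{lp}
\int_\D|f'|^2\,d\mu\leq\|f\|^2\leq|f(0)|^2+2\int_\D|f'|^2\,d\mu.
\end{equation}
Let $f_w$ be a primitive of $g_w'\sigma_w$. The derivative of
$f_w\circ g_w^{-1}$ is bounded by $1$ on the convex set $g_w(\D)$, so
$|f_w(a)-f_w(b)|\leq\delta_w(a,b)$ for $a,b\in\overline\D$. Hence both
$\|Tg_w\|$ and $\|Tf_w\|$ are at most $D$.

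Let $\{w_k\}$ be a maximal subset of $\D$ whose points are at mutual
pseudohyperbolic distance at least $1/4$. Fix $f\in H^2$ and set
$$s_k=\sup\{|f'(z)/g_{w_k}'(z)|:\ \rho(z,w_k)\leq3/4\},\qquad
\ell_k=|(Tg_{w_k})'|+|(Tf_{w_k})'|.$$
When $\rho(z,w)\leq3/4$, the quantity $|g_w'(z)|$ is comparable to
$(1-|w|^2)^{-3/2}$. By the sub-mean value property, $s_k^2$ is therefore at
most an absolute constant times the integral of $|f'|^2\,d\mu$ over
$\{z:\rho(z,w_k)<7/8\}$. These disks have bounded overlap, so
$\sum s_k^2\leq c\|f\|^2$ for an absolute constant $c$.

We claim that for every $z\in\D$,
\begin{equation}\label{pointwise}
|(Tf)'(z)|\leq8\sup_ks_k\ell_k(z).
\end{equation}
Choose $w=w_k$ with $\rho(\varphi(z),w)<1/4$, and put
$$p=\sigma_w(\varphi(z)),\quad q=\sigma_w(\psi(z)),\quad
A=(g_w\circ\varphi)'(z),\quad B=(g_w\circ\psi)'(z).$$
Then $\ell_k(z)=|A-B|+|Ap-Bq|$. Since $A(p-q)=(Ap-Bq)-q(A-B)$, we have
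$|A|\,|p-q|\leq\ell_k(z)$. The function $G=(f'/g_w')\circ\sigma_w$ is bounded
by $s_k$ on the closed disk of radius $3/4$ about $0$, so $|G'|\leq4s_k$ on
the closed disk of radius $1/2$. If $|q|\leq1/2$, then
$$|(Tf)'(z)|=|A(G(p)-G(q))+(A-B)G(q)|\leq5s_k\ell_k(z).$$
If $|q|>1/2$, then $|p-q|>1/4$, and
$$|(f\circ\varphi)'(z)|=|AG(p)|\leq4s_k\ell_k(z).$$
Interchanging $\varphi$ and $\psi$, we also find an index $j$ for which
either $|(Tf)'(z)|\leq5s_j\ell_j(z)$ or
$|(f\circ\psi)'(z)|\leq4s_j\ell_j(z)$. In every case (\ref{pointwise})
follows.

From (\ref{pointwise}) and (\ref{lp}) we get
$$\int_\D|(Tf)'|^2\,d\mu\leq64\sum_ks_k^2\int_\D\ell_k^2\,d\mu
\leq256\,c\,D^2\|f\|^2.$$
It remains to estimate $(Tf)(0)=f(a)-f(b)$, where $a=\varphi(0)$ and
$b=\psi(0)$. If $K_a(z)=(1-\overline az)^{-1}$ is the reproducing kernel at
$a$, then
$$\|K_a-K_b\|^2=\rho(a,b)^2\left(\frac1{1-|a|^2}+\frac1{1-|b|^2}-1\right)
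\leq\delta_a(a,b)^2+\delta_b(a,b)^2.$$
Since $\delta_w(a,b)=|(Tg_w)(0)|\leq D$ for all $w$, this gives
$|(Tf)(0)|^2\leq2D^2\|f\|^2$. Now apply (\ref{lp}) to $Tf$.
\end{proof}

Next we describe the motion along geodesics. Let $\varphi$ and $\psi$ be any
two distinct symbols, extreme or not. Their boundary values differ almost
everywhere, so $1-\varphi\overline\psi$ has positive real part almost
everywhere on $\T$. Define $h$ by requiring that $\log h$ be analytic in
$\D$, that $|h(0)|=1$, and that $\im\log h$ be the Poisson integral of
$\arg(1-\varphi\overline\psi)\in(-\pi/2,\pi/2)$. Then $\re h>0$ in $\D$,
$\log h\in H^2$, and
\begin{equation}\label{phase}
\arg h=\arg(1-\varphi\overline\psi)\quad\mbox{almost everywhere on }\T.
\end{equation}
For $x\geq0$ set
\begin{equation}\label{theta}
\theta_x=\frac{\varphi+xh\psi}{1+xh}=\psi+\frac{\varphi-\psi}{1+xh}.
\end{equation}
Since $|1+xh|\geq1$, these are bounded analytic functions, with
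$\theta_0=\varphi$ and
\begin{equation}\label{lipschitz}
|\theta_x-\theta_y|\leq2|x-y|\,|h|.
\end{equation}
Note that $(\theta_x-\varphi)/(\psi-\theta_x)=xh$. Condition (\ref{phase})
is chosen so that, for almost every $\zeta\in\T$, the ray
$\{xh(\zeta):x>0\}$ corresponds in this coordinate to the hyperbolic geodesic
from $\varphi(\zeta)$ to $\psi(\zeta)$. We need only the following
consequences.

\begin{lemma}\label{geodesic}
For $x>0$ the function $\theta_x$ is a non-extreme self-map of $\D$. At
almost every point of $\T$ the following hold for all $x>0$, $y\geq0$ and
$w\in\D$.
\begin{itemize}
\item[(a)] $|\theta_x|\leq\max\{|\varphi|,|\psi|\}$.
\item[(b)] $\min\{|\theta_x-\varphi|,|\theta_x-\psi|\}\leq1-|\theta_x|^2$.
\item[(c)] $\displaystyle\delta_w(\theta_x,\theta_y)\leq
\frac{|x-y|}{\max\{x,y\}}\,\delta_w(\varphi,\psi)\leq\delta_w(\varphi,\psi)$.
\end{itemize}
\end{lemma}

\begin{proof}
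Fix $\zeta\in\T$ at which $a=\varphi(\zeta)$ and $b=\psi(\zeta)$ exist and
are distinct, and $h(\zeta)$ is a positive multiple of $1-a\overline b$. With
$\lambda=xh(\zeta)$ and $\theta=\theta_x(\zeta)$ we have
$\overline\lambda(1-a\overline b)=|\lambda|\,|1-a\overline b|$, and therefore
$$|1+\lambda|^2(1-|\theta|^2)
=(1-|a|^2)+|\lambda|^2(1-|b|^2)+2|\lambda|\,|1-a\overline b|.$$
The right side is at least $(1+|\lambda|)^2(1-\max\{|a|,|b|\}^2)$, which
proves (a). Since $|1-a\overline b|\geq|a-b|$, we also obtain
\begin{equation}\label{depth}
1-|\theta|^2\geq\frac{2|\lambda|\,|a-b|}{|1+\lambda|^2}>0.
\end{equation}
The functions $\log|h|$, $\log|1+xh|$ and $\log|\varphi-\psi|$ are
integrable, so $\theta_x$ is a non-extreme self-map of $\D$. The minimum in
(b) equals $\min\{1,|\lambda|\}\,|a-b|/|1+\lambda|$, and
$\min\{1,|\lambda|\}\,|1+\lambda|\leq2|\lambda|$. Thus (\ref{depth}) gives
(b) as well.

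For (c), substitution in (\ref{theta}) shows that
$$g_w(\theta_x(\zeta))=g_w(b)+\frac{g_w(a)-g_w(b)}{1+xh_w},\qquad
\mbox{where }h_w=h(\zeta)\,\frac{1-\overline wb}{1-\overline wa}.$$
By the identity
$$1-\sigma_w(a)\overline{\sigma_w(b)}
=\frac{(1-|w|^2)(1-a\overline b)}{(1-\overline wa)(1-w\overline b)},$$
the number $h_w$ is a positive multiple of
$1-\sigma_w(a)\overline{\sigma_w(b)}$. Hence $\re h_w\geq0$ for every $w$,
and $|1+xh_w|\,|1+yh_w|\geq\max\{x,y\}|h_w|$. Since
$$\delta_w(\theta_x(\zeta),\theta_y(\zeta))
=\frac{|x-y|\,|h_w|}{|1+xh_w|\,|1+yh_w|}\,\delta_w(a,b),$$
this proves (c).
\end{proof}

The map $x\mapsto C_{\theta_x}$ need not be continuous at $x=0$. We will
therefore let $x$ depend on the boundary point, so that different parts of
the circle start to move at different times. This destroys analyticity, and
the next lemma restores it at a small cost. Its first part is an elementary
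case of the bounded solution of the $\overline\partial$-equation with
Carleson measure data (see \cite{gar}, Chapter VIII), with the Cauchy kernel
modified in the manner of P.~Jones \cite{jones}. For $\xi\in\T$ and a bounded
continuous function $v$ on the radius $[0,\xi)$, define
$$(I_\xi v)(\zeta)=\frac1{2\pi i}\int_{[0,\xi)}
\frac{(1-|z|^2)(1-\overline\xi^{\,2}\zeta^2)}{(1-\overline z\zeta)^2}\,
\frac{v(z)}{\zeta-z}\,dz,\qquad\zeta\in\T\setminus\{\xi\}.$$

\begin{lemma}\label{cut}
\begin{itemize}
\item[(a)] Let $J$ be the arc running counterclockwise from $\xi_1$ to
$\xi_2$. Let $u,F\in H^\infty$, where $F$ has no zeros and $|u/F|\leq N$ on
the radii $[0,\xi_1)$ and $[0,\xi_2)$. Then
$\beta=I_{\xi_2}(u/F)-I_{\xi_1}(u/F)$ satisfies $\|\beta\|_\infty\leq6N$ and
$\one_Ju-F\beta\in H^\infty$.
\item[(b)] Let $W$, $M$ and $\beta$ be measurable functions on $\T$ with
$0<W\leq1-|M|$, $\log W\in L^1(m)$ and $\|\beta\|_\infty\leq1/2$. Let $F$ be
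outer with $|F|=W^2$ on $\T$, and suppose that $\Phi=M-F\beta\in H^\infty$.
Then $|\Phi|\leq1-W/2$, so that $\Phi$ is a non-extreme symbol, and for every
$w\in\D$ the function
\begin{equation}\label{error}
g_w\circ\Phi-g_w\circ M
=-\frac{\sqrt{1-|w|^2}\,F\beta}{(1-\overline w\Phi)(1-\overline wM)}
\end{equation}
has modulus at most $2\|\beta\|_\infty$ almost everywhere on $\T$.
\end{itemize}
\end{lemma}

\begin{proof}
If $z=r\xi$ and $\zeta\in\T$, then
$|1-\overline z\zeta|=|\zeta-z|\geq\max\{1-r,|\zeta-\xi|/2\}$. The factor
multiplying $v(z)$ in the integral thus has modulus at most
$4|\zeta-\xi|/|\zeta-r\xi|^2$, and the integral of this over $0<r<1$ is at
most $16$. Hence $\|I_\xi v\|_\infty\leq3\sup|v|$, which gives the bound on
$\beta$. The first fraction in the integral is analytic in $\zeta$ on
$\overline\D$ and equals $1$ at $\zeta=z$. By Fubini's theorem and Cauchy's
formula,
$$\int_\T(I_\xi v)f\,d\zeta=\int_{[0,\xi)}vf\,dz\qquad(f\in H^\infty).$$
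Take $f=Fz^n$ with $n\geq0$, and apply Cauchy's theorem to the bounded
function $uz^n$ in the sector over $J$. This gives
$$\int_\T F\beta\,\zeta^n\,d\zeta
=\int_{[0,\xi_2)}uz^n\,dz-\int_{[0,\xi_1)}uz^n\,dz=\int_Ju\,\zeta^n\,d\zeta.$$
So the Fourier coefficients of $\one_Ju-F\beta$ of negative index vanish,
proving (a).

In (b) we have $|F\beta|\leq W/2$, whence $|\Phi|\leq1-W/2$. The denominator
in (\ref{error}) then has modulus at least $W^2/2=|F|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{paths}]
We may assume $\varphi\neq\psi$. We will construct a $D$-continuous path of
symbols from $\varphi$ to $\theta_1$ which stays within $D$-distance
$3D(\varphi,\psi)$ of $\varphi$. Interchanging $\varphi$ and $\psi$ replaces
$h$ by $1/h$ and leaves $\theta_1$ unchanged, so the same construction joins
$\psi$ to $\theta_1$. By Proposition~\ref{rkt}, the theorem will follow with
$c_1=4c_0$.

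Put $W=1-\max\{|\varphi|,|\psi|\}$ on $\T$. Both symbols are non-extreme, so
there is an outer function $F$ with $|F|=W^2$. Call $\xi\in\T$ \emph{good} if
$h/F$ is bounded on $[0,\xi)$. Almost every point is good, since $h$ and $F$
have finite non-zero radial limits almost everywhere. After a rotation of the
variable we may assume that $1$ is good. Choose a dense sequence of distinct
points $t_1,t_2,\ldots$ in $(0,2\pi)$ with each $e^{it_k}$ good. Let
$J_k=\{e^{i\tau}:0<\tau<t_k\}$, and let $N_k$ be the supremum of $|h/F|$ on
the radii ending at $1$ and $e^{it_k}$. Fix numbers $\epsilon_k>0$ with
$$\sum_k\epsilon_k\leq1\qquad\mbox{and}\qquad
12\sum_k\epsilon_kN_k\leq\min\{1/2,D(\varphi,\psi)\}.$$

We first attach a symbol to each point $a=(a_0,a_1,\ldots)$ of the compact
metrizable space $Q=[0,1]\times\prod_{k\geq1}[0,\epsilon_k]$. On $\T$ define
$$\chi_a=a_0+\sum_{k\geq1}a_k\one_{J_k},\qquad
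M_a(\zeta)=\theta_{\chi_a(\zeta)}(\zeta).$$
By Lemma~\ref{geodesic}(a), $|M_a|\leq1-W$. For $k\geq1$ set
$$x_k(a)=a_0+\sum_{j:\,t_j>t_k}a_j,\qquad
u_{k,a}=\theta_{x_k(a)+a_k}-\theta_{x_k(a)}.$$
Then $u_{k,a}\in H^\infty$, and $|u_{k,a}|\leq2\epsilon_k|h|$ by
(\ref{lipschitz}). Let $\beta_{k,a}$ be the function which
Lemma~\ref{cut}(a) associates with $J_k$, $u_{k,a}$ and $F$. It satisfies
$\|\beta_{k,a}\|_\infty\leq12\epsilon_kN_k$, so we can define
$$\beta_a=\sum_{k\geq1}\beta_{k,a},\qquad\Phi_a=M_a-F\beta_a.$$
The functions $x_k$ are continuous on $Q$. By dominated convergence in the
integrals defining $\beta_{k,a}$, and by uniform convergence of the series,
$M_a(\zeta)$ and $\beta_a(\zeta)$ depend continuously on $a$ for all $\zeta$
outside a fixed null set.

If only finitely many $a_k$ are non-zero, then arranging the corresponding
$t_k$ in decreasing order gives the telescoping sum
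$M_a=\theta_{a_0}+\sum_k\one_{J_k}u_{k,a}$. In this case
$$\Phi_a=\theta_{a_0}+\sum_k(\one_{J_k}u_{k,a}-F\beta_{k,a})\in H^\infty.$$
Such points $a$ are dense in $Q$, so by bounded convergence
$\Phi_a\in H^\infty$ for every $a\in Q$. Lemma~\ref{cut}(b) now shows that
$\Phi_a$ is a symbol, and together with Lemma~\ref{geodesic}(c) it gives
$$D(\Phi_a,\varphi)\leq2\|\beta_a\|_\infty
+\sup_w\|\delta_w(M_a,\varphi)\|_2\leq3D(\varphi,\psi).$$
Note that $\Phi_a=\varphi$ for $a=(0,0,\ldots)$ and $\Phi_a=\theta_1$ for
$a=(1,0,0,\ldots)$.

Let $E_{w,a}=g_w\circ\Phi_a-g_w\circ M_a$. For almost every fixed $\zeta$ we
have $W(\zeta)>0$, so (\ref{error}) shows that $E_{w,a}(\zeta)$ extends to a
continuous function of $(w,a)$ on the compact set $\overline\D\times Q$. Thus
$\sup_w|E_{w,a}-E_{w,a'}|\to0$ almost everywhere as $a\to a'$. Since
$|E_{w,a}|\leq1$, it follows that $\sup_w\|E_{w,a}-E_{w,a'}\|_2\to0$.
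Consequently it suffices to find a path $a(t)$ in $Q$ from $(0,0,\ldots)$ to
$(1,0,0,\ldots)$ such that for every $s$,
\begin{equation}\label{modelcont}
\lim_{t\to s}\ \sup_{w\in\D}\|\delta_w(M_{a(t)},M_{a(s)})\|_2=0.
\end{equation}

For $0\leq t\leq2\pi$ let $a_0(t)=0$ and
$a_k(t)=\epsilon_k\max\{t-t_k,0\}/2\pi$. For $0<\tau<2\pi$ write
$$\chi(t,\tau)=\chi_{a(t)}(e^{i\tau})
=\frac1{2\pi}\sum_{k:\,t_k>\tau}\epsilon_k\max\{t-t_k,0\}.$$
This is a non-increasing function of $\tau$. It vanishes for $\tau\geq t$,
and it is positive for $\tau<t$ because the $t_k$ are dense. Also
$|\chi(t,\tau)-\chi(s,\tau)|\leq|t-s|$. Fix $s$ and a small $\gamma>0$, let
$J=\{e^{i\tau}:|\tau-s|<\gamma\}$, and suppose $|t-s|<\gamma$. If
$\tau\geq s+\gamma$, then $M_{a(t)}$ and $M_{a(s)}$ both equal $\varphi$ at
$e^{i\tau}$. If $0<\tau\leq s-\gamma$, then
$\chi(s,\tau)\geq\chi(s,s-\gamma)>0$, and Lemma~\ref{geodesic}(c) gives
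$$\delta_w(M_{a(t)},M_{a(s)})\leq
\frac{|t-s|}{\chi(s,s-\gamma)}\,\delta_w(\varphi,\psi)$$
at almost every such point. On $J$ the same lemma gives the bound
$\delta_w(\varphi,\psi)$. Therefore
$$\limsup_{t\to s}\ \sup_w\|\delta_w(M_{a(t)},M_{a(s)})\|_2^2
\leq\sup_w\int_J\delta_w(\varphi,\psi)^2\,dm.$$
Letting $\gamma\to0$ and using (\ref{smallarcs}), we obtain
(\ref{modelcont}) on $[0,2\pi]$.

Finally, for $0\leq r\leq1$ let $a(2\pi+r)=(1-r)a(2\pi)+r(1,0,0,\ldots)$.
Then $\chi_{a(2\pi+r)}(e^{i\tau})=(1-r)\chi(2\pi,\tau)+r$. This is Lipschitz
in $r$, uniformly in $\tau$, and for $\tau\leq2\pi-\gamma$ it is at least
$\chi(2\pi,2\pi-\gamma)>0$. The preceding argument, with
$J=\{e^{i\tau}:2\pi-\gamma<\tau<2\pi\}$, gives (\ref{modelcont}) on
$[2\pi,2\pi+1]$, and the construction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonextreme}]
Necessity was noted after Theorem~\ref{maccluer}. For sufficiency we show
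that (\ref{smallarcs}) holds for any two symbols in $\So$, and then apply
Theorem~\ref{paths} with $\psi=0$.

For $w\in\overline\D$ consider the positive harmonic function
\begin{equation}\label{Pw}
P_w(z)=\re\frac{1+\overline wz}{1-\overline wz}
=\frac{1-|w|^2|z|^2}{|1-\overline wz|^2}\leq\frac2{1-|z|},\qquad z\in\D.
\end{equation}
If $w\in\D$, then $P_w$ is continuous on $\overline\D$ and $|g_w|^2\leq P_w$
there. Given an arc $J$ with midpoint $\xi$, let $z_J=(1-m(J))\xi$. The
Poisson kernel for $z_J$ is at least $1/(c\,m(J))$ on $J$, where
$c=(\pi+1)^2$. Hence for every $w\in\D$,
$$\int_J|g_w\circ\varphi|^2\,dm\leq c\,m(J)\,P_w(\varphi(z_J))
\leq2c\,\frac{1-|z_J|}{1-|\varphi(z_J)|}.$$
If $\varphi\in\So$, the right side tends to $0$ as $m(J)\to0$, by the
Julia--Carath\'eodory theorem and the compactness of $\T$. Since
$\delta_w(\varphi,\psi)\leq|g_w\circ\varphi|+|g_w\circ\psi|$, condition
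(\ref{smallarcs}) holds whenever $\varphi,\psi\in\So$.
\end{proof}

Remark: Theorem~\ref{nonextreme} shows that $\K$ contains an isometric image
of every composition operator with non-extreme symbol. Let $B\in\So$ be an
inner function with $B(0)=0$ (inner functions in $\So$ are constructed in
\cite{Sbook}, Chapter~10). If $\varphi$ is non-extreme, then so is
$\varphi\circ B$, because $B$ preserves $m$. The Schwarz lemma shows that
$(1-|\varphi(z)|)/(1-|z|)$ is bounded below, so $\varphi\circ B\in\So$. Thus
$C_BC_\varphi=C_{\varphi\circ B}$ lies in $\K$, and $C_B$ is an isometry.

\section{Results for arbitrary symbols}

We now drop all assumptions on the symbol, and prove our main result.

\begin{thm}\label{main}
For an analytic self-map $\varphi$ of $\D$ the following are equivalent.
\begin{itemize}
\item[(a)] $C_\varphi\in\K$.
\item[(b)] $\varphi\in\So$ and $C_\varphi$ is not isolated in $\Comp$.
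\item[(c)] $\varphi\in\So$ and
$\inf_{\psi\neq\varphi}\|C_\varphi-C_\psi\|_e=0$.
\item[(d)] There are non-extreme symbols $\varphi_n\in\So$ with
$\|C_{\varphi_n}-C_\varphi\|\to0$.
\item[(e)] $C_\varphi$ can be joined to $C_0$ by a path in $\Comp$.
\end{itemize}
Moreover, any two members of $\K$ can be joined by a path in $\K$ whose
diameter is at most an absolute constant times the distance between them.
\end{thm}

For a large class of symbols the reference to isolation can be removed. Let
$X(\varphi)$ be the closed set of points of $\T$ which have no neighborhood
on which $\log(1-|\varphi|)$ is integrable. Thus $\varphi$ is non-extreme
exactly when $X(\varphi)$ is empty. For $w\in\overline\D$ let $\tau_w$ be the
positive measure on $\T$ whose Poisson integral is $P_w\circ\varphi$, with
$P_w$ as in (\ref{Pw}). The measures $\tau_\alpha$ with $\alpha\in\T$ are the
Aleksandrov--Clark measures of $\varphi$, and we write $\tau_\alpha^s$ for
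their singular parts. It is known that $\varphi\in\So$ if and only if no
$\tau_\alpha$ has an atom, and that $C_\varphi$ is compact if and only if
every $\tau_\alpha^s$ vanishes (see \cite{ggns}, Section~2). The next result
therefore applies to all non-extreme symbols and to all symbols of compact
operators, among others.

\begin{cor}\label{explicit}
Suppose that $X(\varphi)$ is countable, or that $\tau_\alpha^s(X(\varphi))=0$
for all $\alpha\in\T$. Then $C_\varphi\in\K$ if and only if $\varphi$ has no
finite angular derivative.
\end{cor}

When $\varphi$ is extreme, the outer function used in the proof of
Theorem~\ref{paths} does not exist. Instead we will take a nearby symbol
$\psi$ and approximate $\varphi$ by the maps $\theta_x$, which are always
non-extreme. The difficulty is that $\psi$ may have finite angular
derivatives. The following result shows that $\theta_x$ does not inherit
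them.

\begin{thm}\label{angular}
Let $\varphi\neq\psi$ be symbols, let $x>0$, and define $\theta_x$ by
(\ref{theta}). If $\theta_x$ has a finite angular derivative at $\xi\in\T$,
then so does $\varphi$.
\end{thm}

\begin{proof}
Write $\theta=\theta_x$ and $z_r=r\xi$, and let $\omega_r$ be harmonic
measure on $\T$ for the point $z_r$. If $\Lambda$ is analytic in $\D$ with
bounded imaginary part, then
\begin{equation}\label{variance}
(1-r^2)^2|\Lambda'(z_r)|^2\leq\int_\T|\Lambda-\Lambda(z_r)|^2\,d\omega_r
\leq2\int_\T(\im\Lambda)^2\,d\omega_r.
\end{equation}
For $r=0$ this follows from Parseval's identity, and in general we apply that
case to $\Lambda\circ\sigma_{z_r}$.

Suppose that $\varphi$ has no finite angular derivative at $\xi$. Let
$\alpha\in\T$ be the radial limit of $\theta$ at $\xi$, and put
$$U=1-\overline\alpha\varphi,\qquad V=1-\overline\alpha\theta.$$
Both functions have positive real part in $\D$. By the
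Julia--Carath\'eodory theorem there is a constant $A$ with
$|V(z_r)|\leq A(1-r)$, while
$$\frac{|U(z_r)|}{1-r}\geq\frac{1-|\varphi(z_r)|}{1-r}\to\infty
\qquad\mbox{as }r\to1.$$
We will reach a contradiction by estimating
$$\Lambda=\log U-\log(xh)$$
in two ways along the radius. All logarithms are principal, so
$|\im\Lambda|\leq\pi$.

Fix $L\geq5$ and let
$$G_r=\{\zeta\in\T:\ |U(\zeta)|\geq e^{-L}|U(z_r)|\mbox{ and }
|V(\zeta)|\leq e^L|V(z_r)|\}.$$
For $\log U$ and $\log V$, the right side of (\ref{variance}) is at most
$\pi^2/2<5$. Chebyshev's inequality gives $\omega_r(G_r)\geq1-10/L^2$. On
$G_r$ we have $|V|\leq\kappa_r|U|$, where
$\kappa_r=e^{2L}|V(z_r)/U(z_r)|\to0$. Take $r$ so close to $1$ that
$\kappa_r<1/3$. Almost everywhere on $G_r$,
$$|\theta-\varphi|=|U-V|\geq\tfrac23|U|>2|V|\geq1-|\theta|^2.$$
By Lemma~\ref{geodesic}(b) we must then have $|\theta-\psi|\leq2|V|$, and so
$|\alpha-\psi|\leq3|V|$. Since $xh=(\theta-\varphi)/(\psi-\theta)$, we get
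$|xh|\geq|U|/(3|V|)$, which means that
\begin{equation}\label{realpart}
\re\Lambda\leq\log(3|V|)\leq\log\left(3Ae^L(1-r)\right)
\quad\mbox{almost everywhere on }G_r.
\end{equation}
Furthermore $|(1-\varphi\overline\psi)-U|\leq|\alpha-\psi|\leq3\kappa_r|U|$
there, so (\ref{phase}) gives
\begin{equation}\label{imagpart}
|\im\Lambda|\leq\arcsin(3\kappa_r)\quad\mbox{almost everywhere on }G_r.
\end{equation}

By (\ref{imagpart}),
$$\limsup_{r\to1}\int_\T(\im\Lambda)^2\,d\omega_r\leq10\pi^2/L^2.$$
Since $L$ is arbitrary, this upper limit is $0$. Now (\ref{variance}) shows
that $(1-r)\Lambda'(z_r)\to0$, and integration along the radius yields
\begin{equation}\label{slow}
\Lambda(z_r)=o\left(\log\frac1{1-r}\right).
\end{equation}
On the other hand, take $L=5$, so that $\omega_r(G_r)\geq3/5$. The middle
term of (\ref{variance}) is at most $2\pi^2$, so
$|\Lambda-\Lambda(z_r)|\leq2\pi$ on a subset of $G_r$ of positive measure. By
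(\ref{realpart}),
$$\re\Lambda(z_r)\leq\log(1-r)+\log(3Ae^5)+2\pi$$
for all $r$ near $1$. This contradicts (\ref{slow}).
\end{proof}

For Corollary~\ref{explicit} we also need an extension of the theorem of
Shapiro and Sundberg that non-extreme symbols do not induce isolated
operators. The link between kernel functions and the measures
$\tau_\alpha^s$ used in its proof goes back to J.~Cima and A.~Matheson
\cite{cima}.

\begin{prop}\label{notisolated}
If $\tau_\alpha^s(X(\varphi))=0$ for all $\alpha\in\T$, then $C_\varphi$ is
not isolated in $\Comp$.
\end{prop}

\begin{proof}
By the theorem of \cite{ss} just mentioned we may assume that $X=X(\varphi)$
is not empty. For $w\in\overline\D$ consider the measure
$$d\nu_w=d\tau_w-\frac{|w|^2(1-|\varphi|^2)}{|1-\overline w\varphi|^2}\,dm.$$
If $|w|=1$, then $\nu_w=\tau_w^s$. If $|w|<1$, then $\nu_w$ is absolutely
continuous with density
$(1-|w|^2)/|1-\overline w\varphi|^2\geq|g_w\circ\varphi|^2$. The map
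$w\mapsto\tau_w$ is weak-star continuous on $\overline\D$, since the total
masses are bounded and the Poisson integrals depend continuously on $w$.
Together with Fatou's lemma, this shows that $w\mapsto\nu_w(Y)$ is upper
semicontinuous on $\overline\D$ for each closed $Y\subseteq\T$.

Let $\epsilon>0$, and let
$Y_n=\{\zeta\in\T:\operatorname{dist}(\zeta,X)\leq1/n\}$. The upper
semicontinuous functions $\alpha\mapsto\tau_\alpha^s(Y_n)$ decrease to $0$ on
$\T$, and hence do so uniformly. Fix $n$ with
$\tau_\alpha^s(Y_n)<\epsilon^2$ for all $\alpha\in\T$. By semicontinuity
there is $r_0<1$ such that
\begin{equation}\label{nearX}
\int_{Y_n}|g_w\circ\varphi|^2\,dm\leq\nu_w(Y_n)<\epsilon^2
\qquad\mbox{for }r_0<|w|<1.
\end{equation}
Averaging the second inequality over a circle $|w|=r>r_0$ gives
$$m(\{\zeta\in X:|\varphi(\zeta)|=1\})
\leq\int_{Y_n}\frac{1-r^2}{1-r^2|\varphi|^2}\,dm\leq\epsilon^2.$$
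Since $\epsilon$ is arbitrary, and $\log(1-|\varphi|)$ is locally integrable
off $X$, we conclude that $|\varphi|<1$ almost everywhere on $\T$.

The function $\log(1-|\varphi|)$ is integrable on the compact set
$Z=\{\zeta\in\T:\operatorname{dist}(\zeta,X)\geq1/(2n)\}$. If $Y_n=\T$, put
$Y=\T$. Otherwise $Y_n$ is a finite union of disjoint closed arcs whose
endpoints are interior to $Z$. Shortening these arcs slightly, we obtain a
set $Y\subseteq Y_n$ with $\T\setminus Y\subseteq Z$, whose endpoints are
interior to $Z$ and are points at which the Poisson integral of
$\one_Z\log(1-|\varphi|)$ has a finite radial limit. Let $R$ be the union of
the radii ending at these endpoints.

For $0<\eta<1$ put $M=(1-\eta\one_Y)\varphi$ and $W=1-|M|$ on $\T$. Then
$W\geq1-|\varphi|$ on $\T$ and $W\geq\eta$ on $Y$. Thus $\log W$ is
integrable, and since $|\varphi|<1$ almost everywhere, bounded convergence on
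$Y$ gives
$$\int_\T\log\frac1W\,dm=o\left(\log\frac1\eta\right)\qquad\mbox{as }\eta\to0.$$
Let $F$ be outer with $|F|=W^2$. In the Poisson integral representing
$\log(1/|F(z)|)$ for $z\in R$, the contribution of $Z$ is bounded
independently of $z$ and $\eta$, and the Poisson kernel is uniformly bounded
off $Z$. Hence $\sup_R\log(1/|F|)=o(\log(1/\eta))$, and so
$\sup_R\eta/|F|\to0$. Applying Lemma~\ref{cut}(a) to each arc of $Y$, with
$u=-\eta\varphi$, we obtain $\beta$ such that $\psi=M-F\beta\in H^\infty$ and
$\|\beta\|_\infty\to0$ as $\eta\to0$. (If $Y=\T$, take $\beta=0$.) For small
$\eta$, Lemma~\ref{cut}(b) shows that $\psi$ is a non-extreme symbol, so that
$\psi\neq\varphi$, and that $\delta_w(\psi,M)\leq2\|\beta\|_\infty$.

Finally, $\delta_w(M,\varphi)$ vanishes off $Y$, and on $Y$ formula
(\ref{delta}) gives
$$\delta_w(M,\varphi)
=\frac{\eta\,|g_w\circ\varphi|}{|1-(1-\eta)\overline w\varphi|}
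\leq\min\left\{|g_w\circ\varphi|,\ \frac{\eta}{(1-|w|)^2}\right\}.$$
We use the first bound and (\ref{nearX}) when $|w|>r_0$, and the second bound
when $|w|\leq r_0$. It follows that $D(\varphi,\psi)\leq2\epsilon$ for small
$\eta$, and Proposition~\ref{rkt} shows that $C_\varphi$ is not isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{explicit}]
The connected set $\K$ has more than one point, so it contains no isolated
point of $\Comp$. With Theorem~\ref{maccluer} this shows that (a) implies
(b). Clearly (b) implies (c), and (e) implies (a).

Assume (c) and let $\epsilon>0$. Choose $\psi\neq\varphi$ with
$\|C_\varphi-C_\psi\|_e<\epsilon$, and form the maps $\theta_x$. For $x>0$
they are non-extreme by Lemma~\ref{geodesic}, and they belong to $\So$ by
Theorem~\ref{angular}. Since $g_w\to0$ weakly as $|w|\to1$, there is $r<1$
such that $\|\delta_w(\varphi,\psi)\|_2<\epsilon$ for $|w|>r$. By
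Lemma~\ref{geodesic}(c), $\|\delta_w(\varphi,\theta_x)\|_2<\epsilon$ for
these $w$ and all $x>0$. For $|w|\leq r$ we have
$$\|\delta_w(\varphi,\theta_x)\|_2\leq(1-r)^{-2}\|\varphi-\theta_x\|_2,$$
which tends to $0$ with $x$ by (\ref{lipschitz}) and bounded convergence.
Thus $D(\varphi,\theta_x)\leq\epsilon$ for small $x>0$, and (d) follows from
Proposition~\ref{rkt}.

Now suppose that two distinct symbols $\varphi$ and $\psi$ both satisfy (d),
and let $\Delta=\|C_\varphi-C_\psi\|$. For $n\geq1$ choose non-extreme
symbols $\varphi_n,\psi_n\in\So$ with
$$\|C_{\varphi_n}-C_\varphi\|\leq2^{-n}\Delta,\qquad
\|C_{\psi_n}-C_\psi\|\leq2^{-n}\Delta.$$
We saw in the proof of Theorem~\ref{nonextreme} that any two members of $\So$
satisfy (\ref{smallarcs}). By Theorem~\ref{paths} there is a path from
$C_{\varphi_{n+1}}$ to $C_{\varphi_n}$ which stays within distance
$(1+2c_1)2^{-n}\Delta$ of $C_\varphi$. Parametrize it by $[2^{-n},2^{1-n}]$,
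and assign the value $C_\varphi$ to the parameter $0$. These pieces form a
continuous path from $C_\varphi$ to $C_{\varphi_1}$. In the same way we join
$C_\psi$ to $C_{\psi_1}$, and one more application of Theorem~\ref{paths}
joins $C_{\varphi_1}$ to $C_{\psi_1}$, which are at distance at most
$2\Delta$. The resulting path from $C_\varphi$ to $C_\psi$ stays within
distance $(2+2c_1)\Delta$ of $C_\varphi$.

The constant symbol $0$ satisfies (d), so taking $\psi=0$ shows that (d)
implies (e), and the five conditions are equivalent. The last paragraph then
applies to any two members of $\K$, which proves the final assertion of the
theorem.

In Corollary~\ref{explicit}, necessity is part of the theorem. Conversely,
let $\varphi\in\So$. Then no $\tau_\alpha$ has an atom, so under either
hypothesis $\tau_\alpha^s(X(\varphi))=0$ for all $\alpha\in\T$. By
Proposition~\ref{notisolated}, condition (b) holds, and therefore
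$C_\varphi\in\K$.
\end{proof}

\end{document}
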